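\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\DD{\mathbb{D}}
\newcommand\cS{\mathcal{S}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\cV{\mathcal{V}}
\newcommand\cF{\mathcal{F}}
\newcommand\cT{\mathcal{T}}
\newcommand\pa{\partial}
\newcommand\ka{\kappa}
\newcommand\om{\omega}
\newcommand\si{\sigma}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Out{Out}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Completeness of the Index Laws for Fractional Integrals\\
and Laplace Transforms as Transmutation Operators}
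\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every identity between Riemann--Liouville fractional integrals of complex order and multiplications by powers $(x-t)^a$ is shown to follow from the two index laws and the Leibniz rule. The number of factors and the number of points $t$ are arbitrary. The result extends to the calculus which also contains the Laplace transform, M\"obius substitutions and all weights with rational logarithmic derivative. There the only non-obvious laws are the Gauss integral and the inversion formula for the fractional integral. This gives a presentation of the corresponding group of outer automorphisms of the Weyl skew field, and of the corresponding group of unitary operators on $L^2(\RR)$ modulo scalars. It is also shown that any two Euler--Laplace integral representations of a rigid differential equation are connected by these laws and by the beta, gamma and Gauss integrals.
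\end{abstract}

\section{Introduction}

Let $\pa=d/dx$. The \emph{fractional integral}
\begin{gather*}
(I^\mu f)(x)=\int_{x_0}^x f(y)\,\frac{(x-y)^{\mu-1}}{\Gamma(\mu)}\,dy
\end{gather*}
obeys two \emph{index laws} (see Love \cite{Love}):
\begin{gather}
I^\alpha I^\beta=I^{\alpha+\beta},\label{i1}\\
I^\alpha (x-t)^{-\alpha-\beta}I^\beta=(x-t)^{-\beta}I^{\alpha+\beta}(x-t)^{-\alpha}.\label{i2}
\end{gather}
The second one is known in mathematical physics as the star-triangle relation, see for instance \cite{CDI}. There is also the \emph{Leibniz rule}
\begin{gather}
I^\mu\pa=\pa I^\mu,\qquad I^\mu x=\big(x-\mu\pa^{-1}\big)I^\mu,\qquad
(x-t)^a\pa=\Big(\pa-\frac a{x-t}\Big)(x-t)^a,\label{leib}
\end{gather}
which makes every product of these operators a transmutation operator.

Koornwinder \cite{Ko} used transmutation to organize 48 fractional integral formulas, 24 generalized Stieltjes transforms and 12 Euler type integral representations for the solutions of the hypergeometric equation. His long lists reduce to very few independent formulas. One may ask whether this is a general fact. Compose arbitrarily many fractional integrals with powers centred at arbitrarily many points. The kernel of the result is a multiple Euler integral, and there is no bound on the order of its differential equation. Can such operators satisfy an identity for some reason which is not contained in \eqref{i1}--\eqref{leib}?

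We will prove that they cannot. We will also treat the confluent case, in which the Laplace transform $F$, M\"obius substitutions and weights $\exp\int r(x)\,dx$ with $r$ rational are admitted. Products of these operators include the transforms of Erd\'elyi--Kober, Hankel, Weierstrass and Airy type. The results are the following.
\begin{itemize}\itemsep=0pt
\item The index laws are a complete set of relations for fractional integrals and powers (Theorem~\ref{thmRL}). No genericity of the exponents is assumed.
\item In the confluent case a complete set consists of the obvious relations, the Gauss integral \eqref{L2} and the inversion formula \eqref{L3} (Theorem~\ref{thmG}).
\item Allowing sums, with differential operators as coefficients, produces no further identities (Theorems~\ref{thmint} and~\ref{thmL2}).
\item Any two iterated Euler--Laplace integral representations of the same irreducible equation are connected by these relations and by the beta, gamma and Gauss integrals (Theorem~\ref{thmE}).
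\end{itemize}
The last result is the uniqueness statement which belongs to the existence theorem of Katz \cite{Katz}, Deligne and Arinkin \cite{Ar} for rigid equations. It is in the spirit of the principle of Kontsevich \& Zagier \cite{KZ} that identities between integrals should follow from a few formal rules. It concerns the differential equations of the integrals, so contours and constant factors play no role in it.

Several ingredients come from earlier work. The action of $I^\mu$ on irreducible equations is Katz's middle convolution. Oshima \cite{Os} developed it in terms of the rule \eqref{leib}. Its effect on numerical data is a Weyl group action, see Crawley-Boevey \cite{CB}, and Rains \cite{Rains} interprets such transforms in noncommutative birational geometry. Apart from standard facts about differential equations, our proofs need only the rank formulas \eqref{rkF}--\eqref{EP}, which we take from \cite{Ar}. To find relations by lowering the peaks of a path is an idea of Whitehead \cite{Wh}. For the Cremona group, whose relations were determined by Gizatullin \cite{Gi}, it was used by Blanc \cite{Bl1,Bl2}, with the degree of a birational map as the height. Our height is the order of a differential equation, and our main step is a convexity property of its local invariants (Lemma~\ref{lemloc}). I am not aware of an earlier completeness theorem for the index laws.

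Section~\ref{s2} fixes the operators and their action on differential equations. Section~\ref{s3} shows the method for fractional integrals alone. Sections~\ref{s4} and~\ref{s5} contain the general case. Operators on function spaces are treated in Section~\ref{s6}, and integral representations in Section~\ref{s7}.

\section{Preliminaries about transmutation operators}\label{s2}

\subsection{The operators and their laws}

Let $A=\CC[x,\pa]$ be the Weyl algebra, $\DD$ its skew field of fractions, and $\Out\DD$ the group of $\CC$-automorphisms of $\DD$ modulo inner ones. Each of our operators $T$ has a transmutation property
\begin{gather}
TL=\phi_T(L)\,T\qquad(L\in\DD),\label{trans}
\end{gather}
where $\phi_T$ is an automorphism of $\DD$. Until Section~\ref{s6} we regard $T$ as a symbol and only work with $\phi_T$. For words in these symbols put $\phi_{TT'}=\phi_T\phi_{T'}$.

Fix a subfield $k\subset\CC$ and a number $\ka\in\CC\backslash\{0\}$. The main cases are $(k,\ka)=(\CC,1)$ and $(\RR,i)$. Let $\Omega$ be the group of forms $\om=\ka\,r(x)\,dx$ with $r\in k(x)$ and all poles in $\PP^1(k)$. Let $\Omega_0$ consist of those forms in $\Omega$ which have only simple poles with integer residues, i.e., which equal $dg/g$ for a rational function $g$. The \emph{generators} are listed below, with $\om\in\Omega$, $\si\in PGL_2(k)$ and $\tau=\si^{-1}$.
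\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
$T$&$(Tf)(x)$&$\phi_T(x)$&$\phi_T(\pa)$\\
\hline
$M_\om$&$\exp\big(\int\om\big)\,f(x)$&$x$&$\pa-\om/dx$\\
$S_\si$&$|\tau'(x)|^{1/2}f(\tau(x))$&$\tau(x)$&$(\tau')^{-1}\big(\pa-\tau''/(2\tau')\big)$\\
$F$&$\int e^{-\ka xy}f(y)\,dy$&$-\ka^{-1}\pa$&$\ka x$\\
\hline
\end{tabular}
\end{center}
We often denote $M_\om$ by the weight itself, as in $x^a$ or $e^{cx}$. Put
\begin{gather*}
J:=S_{1/x},\qquad I^\mu:=F^{-1}x^{-\mu}F\qquad(\mu\in\ka k).
\end{gather*}
Then $\phi_{I^\mu}$ is as in \eqref{leib}. Weights and substitutions form the group
\begin{gather*}
H:=(\Omega/\Omega_0)\rtimes PGL_2(k),\qquad S_\si M_\om S_\si^{-1}=M_{\si_*\om}.
\end{gather*}
Rational weights have been divided out because they belong to $\DD$.

Define $G=G(k,\ka)$ as the group generated by $H$ and $F$ subject to the \emph{laws}
\begin{gather}
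F^2=S_{-x},\qquad FS_{cx}=S_{x/c}F,\qquad FS_{x+b}=e^{-\ka bx}F,\label{L1}\\
F\,e^{\ka cx^2/2}\,F=e^{-\ka x^2/(2c)}\,S_{cx}\,F\,e^{-\ka x^2/(2c)},\label{L2}\\
J\,I^\mu J=x^{-\mu}I^\mu x^{-\mu}\label{L3}
\end{gather}
($b,c\in k$, $c\ne0$, $\mu\in\ka k$). In terms of kernels, \eqref{L2} is the Gauss integral and \eqref{L3} is the substitution $(x,y)\mapsto(1/x,1/y)$ in $(x-y)^{\mu-1}$.

The two sides of each law give the same automorphism of $\DD$. For \eqref{L1} and \eqref{L2} this is a computation with affine substitutions in $x$ and $\pa$. Both sides of \eqref{L3} send $\theta=x\pa$ to $\theta+\mu$ and $x$ to $\theta(\theta+\mu)^{-1}x$. So there is a homomorphism $G\to\Out\DD$.

From \eqref{L1} we get $Fe^{\ka bx}=S_{x+b}F$. Moreover, if $\si$ is affine then $FS_\si F^{-1}$ is the product of a dilation and some $e^{\ka bx}$, and these commute with $x^{-\mu}$ in $H$. Hence
\begin{gather}
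Fe^{\ka bx}\in HF,\qquad FS_\si\in HF,\qquad I^\mu S_\si=S_\si I^\mu\qquad(\si\ \text{affine}).\label{aff}
\end{gather}
The index law \eqref{i1} is clear in $G$. Conjugate it by $J$ and use \eqref{L3} to obtain \eqref{i2} for $t=0$. A translation then gives \eqref{i2} for all $t\in k$.

\subsection{The action on irreducible differential equations}

We recall some facts from \cite{Block,Mal}. A simple $A$-module is either $\delta_t:=A/A(x-t)$ for some $t\in\CC$, or it is torsion-free over $\CC[x]$. Localization identifies the torsion-free ones, up to isomorphism, with the simple $\CC(x)[\pa]$-modules, i.e., with irreducible differential equations up to gauge equivalence. The \emph{rank} $\rk N$ is the order of this equation, and $\rk\delta_t=0$. Let $O:=A/A\pa$ be the module of the constant function. Let $\cS$ be the set of isomorphism classes of simple $A$-modules, together with one more element $\delta_\infty$ of rank zero.

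Each generator $T$ permutes $\cS$ by transport of structure along $\phi_T$, so that the equation $Lf=0$ goes to $\phi_T(L)f=0$. More precisely, $F$ acts in this way on $A$-modules and fixes $\delta_\infty$. The generators $M_\om$ and $S_\si$ act in this way on $\CC(x)[\pa]$-modules, and they send $\delta_t$ to $\delta_t$ and $\delta_{\si(t)}$, respectively. These permutations do not satisfy \eqref{L3} on all of $\cS$, so some modules must be left out.

\begin{Lemma}\label{lemdiv}
Let $\cT$ be a set of generators. Let $\Sigma\subset\PP^1(\CC)$ contain $\infty$ and the poles of the forms occurring in $\cT$, and be invariant under the substitutions occurring in $\cT$. Let $\cE\subset\cS$ be invariant under $\cT$ and $\cT^{-1}$ and contain $\delta_q$ for all $q\in\Sigma$. If $W$ is a word in $\cT$ and $\phi_W$ is inner, then $W$ fixes every element of $\cS\backslash\cE$.
\end{Lemma}

\begin{proof}
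For $0\ne L\in A$ the module $A/AL$ has finite length. Let $[L]$ be the formal sum of those of its composition factors which are not in $\cE$. Since $AL'/ALL'\cong A/AL$, we have $[LL']=[L]+[L']$. So $[\,\cdot\,]$ extends to a homomorphism from $\DD^\times$ to the free abelian group on $\cS\backslash\cE$. In particular, it is invariant under inner automorphisms.

It is surjective. Indeed, $[x-t]=\delta_t$ if $\delta_t\notin\cE$. If $N$ corresponds to an irreducible equation $Lf=0$ with $L\in A$, then $A/AL$ has $N$ once as a factor and all its other factors have rank zero.

It remains to show that $[\phi_T(L)]=T[L]$ for $T\in\cT$ and $0\neq L\in A$. This is clear for $T=F$. For a finite set $Z\subset\Sigma\backslash\{\infty\}$ let $A_Z$ be obtained from $A$ by inverting the $x-q$ with $q\in Z$. Localization to $A_Z$ is exact, it kills the $\delta_q$ with $q\in Z$, and it sends the other simple modules to mutually non-isomorphic simple modules. Hence, for $0\ne L\in A_Z$, we can read off $[L]$ from $A_Z/A_ZL$. If $T$ is a weight or a substitution, then $\phi_T$ maps some $A_Z$ isomorphically onto some $A_{Z'}$. This gives the claim.
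\end{proof}

A word involves only finitely many parameters. In Sections~\ref{s3} and~\ref{s5} we may therefore assume that $k$ is countable. Let then $\cE$ be the union of the orbits of the $\delta_q$ ($q\in\PP^1(k)$) under all words, and put $\cN:=\cS\backslash\cE$. The set $\cE$ is countable, and it contains $O=F\delta_0$. By Lemma~\ref{lemdiv}:
\begin{equation}\label{act}
\parbox{0.85\textwidth}{$G$ acts on $\cN$, the kernel of $G\to\Out\DD$ acts trivially, $O\notin\cN$, and $\delta_t\in\cN$ for all but countably many $t\in\CC$.}
\end{equation}

\subsection{Rank formulas}

Let $N\in\cS$ have rank $n\ge1$, and let $z$ be a local coordinate at $q\in\PP^1(\CC)$. The equation has a basis of formal solutions with exponential factors $e^{p_1},\dots,e^{p_n}$, where the $p_j$ are polynomials without constant term in a fractional power of $1/z$. The \emph{slope} $s_j\ge0$ is the degree of $p_j$ in $1/z$, with $s_j=0$ if $p_j=0$. Let $\ell$ be the dimension of the space of solutions in $\CC((z))$. Put
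\begin{gather*}
d_q(N):=\sum_{j=1}^n s_j+n-\ell\ \ge0,\qquad e_q(N):=\sum_{j=1}^n\max(s_j,1)\ \ge n.
\end{gather*}
At a non-singular point $d_q(N)=0$. By \cite[Propositions 3.5, 3.6 and 3.1]{Ar},
\begin{alignat}{2}
&\rk FN=e_\infty(N)+\sum_{q\ne\infty}d_q(N)-n,\label{rkF}\\
&\rk I^\mu N=d_\infty(x^\mu N)+\sum_{q\ne\infty}d_q(N)-n\qquad&&(\mu\notin\ZZ),\label{rkI}\\
&\sum_{q\in\PP^1(\CC)}d_q(N)\ge2n&&(N\ne O).\label{EP}
\end{alignat}
Formula \eqref{rkF} is due to Malgrange \cite{Mal}, and \eqref{rkI} in the regular case to Katz \cite{Katz}. Inequality \eqref{EP} follows from the Euler--Poincar\'e formula, since the middle extension of a non-trivial irreducible connection has cohomology only in degree one.

For $t\in\CC$ the module $F\delta_t$ belongs to the function $e^{-\ka tx}$. By \eqref{rkF} applied to $x^{-\mu}F\delta_t$,
\begin{gather}
\rk F\delta_t=\rk I^\mu\delta_t=1\qquad(t\in\CC,\ \mu\notin\ZZ).\label{rkd}
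\end{gather}

\section{The method in the special case of fractional integrals}\label{s3}

Let $X\subset\CC$ be a set and $\Lambda\subset\CC$ an additive subgroup. Exponents will be taken in $\Lambda/(\Lambda\cap\ZZ)$. Let $H_0$ be the group of finite products $\prod_{t\in X}(x-t)^{a_t}$. Let $G_0=G_0(X,\Lambda)$ be the group generated by $H_0$ and symbols $I^\mu$, subject only to \eqref{i1} and \eqref{i2}.

\begin{Theorem}\label{thmRL}
The homomorphism $G_0\to\Out\DD$ defined by \eqref{leib} is injective.
\end{Theorem}

\begin{proof}
We may assume that $X$ and $\Lambda$ lie in a countable field $k$. Then $G_0$ maps to $G(k,1)$, so it acts on $\cN$. Consider the graph whose vertices are the cosets $H_0g$, and in which $H_0g$ and $H_0g'$ are \emph{adjacent} if $g'g^{-1}\in H_0I^\mu H_0$ for some $\mu\notin\ZZ$. It is connected, and $G_0$ acts on it from the right. For $N\in\cN$ the number $\rk gN$ depends only on the vertex $H_0g$. We call it the \emph{height} of the vertex with respect to $N$. The key property is the following.
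\begin{itemize}
\item[(P)] Let $N\in\cN$ have rank $n\ge1$. Let $v$ and $v'$ be adjacent to the trivial coset, with heights $<n$ and $\le n$, respectively. Then there is a path from $v$ to $v'$ on which all vertices except possibly the last one have height $<n$.
\end{itemize}

\emph{Proof of \textup{(P)}.} For a finitely supported family of exponents $u=(a_q)_{q\in X\cup\{\infty\}}$ put
\begin{gather*}
\mu(u):=-\sum_q a_q,\qquad g_u:=I^{\mu(u)}\prod_{t\in X}(x-t)^{a_t},\qquad |u|:=\sum_{q\in\PP^1(\CC)}d_q\big(z^{a_q}N\big).
\end{gather*}
Here $z$ is the local coordinate at $q$, and $a_q=0$ for $q\notin X\cup\{\infty\}$. If $\mu(u)\notin\ZZ$ then $H_0g_u$ has height $|u|-n$, by \eqref{rkI}. If $\mu(u)\in\ZZ$ then $|u|\ge2n$, by \eqref{EP}.

Suppose that $u'$ arises from $u$ by adding $\nu$ to one exponent $a_q$. Write $\mu=\mu(u)$. If $q=\infty$ then $g_{u'}g_u^{-1}=I^{-\nu}$, by \eqref{i1}. If $q=t\in X$ then, by \eqref{i2},
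\begin{gather*}
g_{u'}g_u^{-1}=I^{\mu-\nu}(x-t)^\nu I^{-\mu}=(x-t)^\mu I^{-\nu}(x-t)^{\nu-\mu}.
\end{gather*}
In both cases the two vertices are equal or adjacent.

Now write $v=H_0g_u$ and $v'=H_0g_{u'}$ with $\mu(u),\mu(u')\notin\ZZ$. Then $|u|<2n$ and $|u'|\le2n$. Change $u$ into $u'$ one exponent at a time. First make all changes which do not increase the local term of the sum. During these the sum stays $\le|u|$. Each remaining change increases the sum strictly, so it stays $<|u'|$ until the last change. Thus all families before the last one have sum $<2n$, and their vertices have height $<n$.

\emph{Proof of the theorem by \textup{(P)}.} Let $g$ be in the kernel. Choose $\delta_t\in\cN$ and measure heights with respect to it. By \eqref{act}, both $H_0$ and $H_0g$ have height zero. Among the paths joining them take those for which the largest height $n$ is minimal, and among these take one on which $n$ occurs least often.

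Suppose that $n\ge1$, and let $H_0g_1$ be the first vertex of height $n$. Its predecessor has height $<n$ and its successor has height $\le n$. Translate by $g_1^{-1}$ and apply (P) to $N=g_1\delta_t$. This replaces $H_0g_1$ by vertices of height $<n$, contrary to the choice of the path. Hence $n=0$. By \eqref{rkd} two adjacent vertices cannot both have height zero. So the path has length zero, and $g\in H_0$.

Finally, the weight $g$ fixes the rank one module $F\delta_t\in\cN$. Therefore it is a rational function, i.e., $g=1$ in $H_0$.
\end{proof}

\section{The transforms of length one and the moves between them}\label{s4}

We now return to $G(k,\ka)$. Call the cosets $Hg$ and $Hg'$ \emph{adjacent} if
\begin{gather*}
g'g^{-1}\in HFH\qquad\text{or}\qquad g'g^{-1}\in HI^\mu H\quad(\mu\notin\ZZ).
\end{gather*}
Although $I^\mu$ contains two factors $F^{\pm1}$, it counts as a single step. In this section we describe the neighbours of the vertex $H$ by local data.

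For $q\in\PP^1(k)$ let $\Pi_q$ be the group of polar parts at $q$ of forms in $\Omega$, modulo simple poles with integer residue. A \emph{state} at $q$ is of one of two kinds:
\begin{itemize}\itemsep=0pt
\item a \emph{plain} state, which is an element $\pi\in\Pi_q$;
\item a \emph{marked} state, which is the class $[\pi]$ of some $\pi\in\Pi_q$ modulo poles of order $\le2$.
\end{itemize}
At points outside $\PP^1(k)$ only the plain state $0$ is allowed. A \emph{configuration} $u$ is a choice of a state $u_q$ at each point, such that almost all $u_q$ are the plain state $0$ and at most one is marked.

Let $u$ be a configuration, with representatives $\pi_q$. Let $a$ be the marked point if there is one, and any point of $\PP^1(k)$ otherwise. There is a form $\om\in\Omega$, unique modulo $\Omega_0$, whose polar part is $\pi_q$ at each $q\ne a$ and differs from $\pi_a$ only in the residue. Choose $\si\in PGL_2(k)$ with $\si(a)=\infty$, and put
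\begin{gather*}
g_u:=\begin{cases}FS_\si M_\om&\text{if $a$ is marked},\\
I^{\mu(u)}S_\si M_\om&\text{if no point is marked},\end{cases}
\qquad \mu(u):=-\sum_q\res\pi_q.
\end{gather*}
Call $u$ \emph{degenerate} if no point is marked and $\mu(u)\in\ZZ$. Since every element of $H$ has the form $S_\si M_\om$, every neighbour of $H$ equals $Hg_u$ for some non-degenerate $u$.

\begin{Lemma}\label{lemwd}
The coset $Hg_u$ depends only on $u$.
\end{Lemma}

\begin{proof}
Two choices of $\si$ differ by an affine map, so they give the same coset by \eqref{aff}. Another representative of a marked state changes $\si_*\om$ by a multiple of $dx$, and again \eqref{aff} applies.

If no point is marked, we must also compare two points $a\ne a'$, with forms $\om$ and $\om'$. Choose $\si$ with $\si(a)=\infty$ and $\si(a')=0$, and take $\si'=1/\si$. With $\mu=\mu(u)$ we have $\si_*(\om'-\om)=\mu\,dx/x$. Thus, by \eqref{L3},
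\begin{gather*}
I^\mu S_{\si'}M_{\om'}=I^\mu Jx^\mu S_\si M_\om=Jx^{-\mu}\,I^\mu S_\si M_\om.\qedhere
\end{gather*}
\end{proof}

A \emph{move} at $q$ is one of the following changes of the state at $q$.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
type&change&condition\\
\hline
I&$\pi\leftrightarrow\pi'$&$\pi-\pi'$ has a pole of order $\le1$\\
II&$\pi\leftrightarrow[\pi]$&none\\
III&$[\pi]\leftrightarrow[\pi']$&$\pi-\pi'$ has a pole of order $\le3$\\
\hline
\end{tabular}
\end{center}

\begin{Lemma}\label{lemmove}
If two configurations $u$ and $u'$ differ by one move, then $Hg_u$ and $Hg_{u'}$ are equal or adjacent.
\end{Lemma}

\begin{proof}
Let the move be at $q$. By Lemma~\ref{lemwd} we may choose $a$, $\si$ and the representatives as is convenient. We use the same $a$ and $\si$ for $u$ and $u'$.

\emph{Type I, no marked point.} Take $a=q$. Then $\om'=\om$ and $g_{u'}g_u^{-1}=I^{\mu(u')-\mu(u)}$.

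\emph{Type I, a marked point $a\ne q$.} Take $\si(q)=0$. Then $\si_*(\om'-\om)=\nu\,dx/x$ for some $\nu$, and $g_{u'}g_u^{-1}=Fx^\nu F^{-1}=S_{-x}I^{-\nu}S_{-x}$.

\emph{Type II.} Take $a=q$, and let $u'$ be the marked configuration. Then $g_{u'}g_u^{-1}=FI^{-\mu(u)}=x^{\mu(u)}F$.

\emph{Type III.} Here $a=q$. Choose the representatives so that $\si_*(\om'-\om)=\ka cx\,dx$. Then $g_{u'}g_u^{-1}=Fe^{\ka cx^2/2}F^{-1}$. This is $1$ if $c=0$, and it lies in $HFH$ otherwise, by \eqref{L1} and \eqref{L2}.
\end{proof}

\section{Convexity of the rank and completeness of the laws}\label{s5}

Fix $N\in\cS$ of rank $n\ge1$ such that $M_\om N\ne O$ for all $\om\in\Omega$. This holds if $N\in\cN$, and also if $n\ge2$. Define the \emph{cost} of a state at $q$ by
\begin{gather*}
w(\pi):=d_q(M_\om N),\qquad w([\pi]):=e_q(M_\om N),
\end{gather*}
where $\om$ is any form with polar part $\pi$ at $q$. The second number depends only on $[\pi]$, because a pole of order $\le2$ in $\om$ changes the $p_j$ by a multiple of $1/z$. For a collection $u$ of states put $|u|:=\sum_qw(u_q)$. For configurations, formulas \eqref{rkF}--\eqref{EP} become
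\begin{gather}
\rk g_uN=|u|-n\quad(u\ \text{non-degenerate}),\qquad |u|\ge2n\quad(u\ \text{degenerate}).\label{height}
\end{gather}

\begin{Lemma}\label{lemloc}
Let $\alpha$ and $\beta$ be states at $q$ whose costs are $\le2n$ and not both equal to $2n$. Then $\alpha$ and $\beta$ are joined by a chain of moves in which each intermediate state $\gamma$ satisfies
\begin{gather}
w(\gamma)\le\lambda\,w(\alpha)+(1-\lambda)\,w(\beta)\qquad\text{for some }\lambda\in(0,1).\label{conv}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\pi$ and $\pi'$ represent $\alpha$ and $\beta$. By symmetry we may assume that $\alpha$ is marked if $\beta$ is. Put
\begin{gather*}
d=w(\pi),\qquad e=w([\pi]),\qquad d'=w(\pi'),\qquad e'=w([\pi']).
\end{gather*}
Let $\pi-\pi'$ have a pole of order $m+1$, where $m=0$ also covers $\pi=\pi'$. If $m=0$ then $\alpha$ and $\beta$ are equal or differ by one move. So let $m\ge1$.

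Let $s_j$ and $s'_j$ be the slopes at $q$ of $N$ twisted by $\pi$ and by $\pi'$, numbered according to the exponential factors of $N$. For each $j$ the two exponents differ by a polynomial in $1/z$ of degree exactly $m$. Hence each pair $(s,s')=(s_j,s'_j)$ is of one of the forms
\begin{gather}
s=s'\ge m,\qquad s=m>s',\qquad s'=m>s.\label{pairs}
\end{gather}
Write $\bar s=\max(s,1)$, and write $\hat s=s+1$ for $s>0$ and $\hat s=0$ for $s=0$. The number of independent Laurent series solutions is at most the number of zero slopes. Therefore
\begin{gather*}
d\ge\sum_j\hat s_j,\qquad e=\sum_j\bar s_j,
\end{gather*}
and similarly for $d'$ and $e'$.

\emph{Case $m=1$.} Here $[\pi]=[\pi']$, so only the case of two plain states needs attention. Use the chain $\pi,[\pi],\pi'$. Each pair \eqref{pairs} satisfies $2\bar s\le\hat s+\hat s'$. Hence $2e\le d+d'$, which is \eqref{conv}.

\emph{Case $m=2$.} Each pair \eqref{pairs} satisfies
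\begin{gather*}
3\bar s\le2\hat s+\hat s',\qquad 2\bar s\le\hat s+\bar s'.
\end{gather*}
This is clear if $s=s'$. If $s=2>s'$, the left-hand sides are $6$ and $4$, while $\hat s=3$ and $\bar s'\ge1$. If $s'=2>s$, the inequalities read $3\bar s\le2\hat s+3$ and $2\bar s\le\hat s+2$. These are equalities for $s=0$ and they hold for $0<s<2$. By summation and symmetry,
\begin{gather*}
3e\le2d+d',\qquad 3e'\le d+2d',\qquad 2e'\le e+d'.
\end{gather*}
For two plain states use the chain $\pi,[\pi],[\pi'],\pi'$ and the first two inequalities. If only $\alpha$ is marked use $[\pi],[\pi'],\pi'$ and the third. Two marked states differ by one move.

\emph{Case $m\ge3$.} Now $\max(s,s')\ge3$ for each pair. So $\hat s+\hat s'\ge4$, $2\bar s+\hat s'\ge6$ and $\bar s+\bar s'\ge4$, and hence
\begin{gather*}
d+d'\ge4n,\qquad 2e+d'\ge6n,\qquad e+e'\ge4n.
\end{gather*}
Whichever of $\alpha$ and $\beta$ are marked, one of these contradicts the hypothesis. So this case does not occur.
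\end{proof}

\begin{Proposition}\label{proppeak}
Let $u$ and $u'$ be configurations with $|u|<2n$ and $|u'|\le2n$. Then there are configurations $u=u^0,u^1,\dots,u^r=u'$ such that consecutive ones differ by one move and $|u^i|<2n$ for $i<r$.
\end{Proposition}

\begin{proof}
Costs are non-negative, so Lemma~\ref{lemloc} applies to $u_q$ and $u'_q$ for every $q$. Run through its chains one point at a time. Begin with the points where $w(u'_q)\le w(u_q)$. By \eqref{conv} the total cost stays $\le|u|<2n$ during this phase.

Then treat the points where $w(u'_q)>w(u_q)$. Until the very last move, the current state at each $q$ has cost $\le w(u'_q)$, and by \eqref{conv} this inequality is strict for at least one $q$. So the total cost stays $<|u'|\le2n$.

Finally, a marked state has cost $\ge n$. A collection of states with total cost $<2n$ therefore has at most one marked state, so it is a configuration.
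\end{proof}

\begin{Theorem}\label{thmG}
For all $k$ and $\ka$ the homomorphism $G(k,\ka)\to\Out\DD$ is injective. Thus the relations of $H$ and the laws \eqref{L1}--\eqref{L3} are defining relations for the group of outer automorphisms generated by the weights, the M\"obius substitutions and the Laplace transform.
\end{Theorem}

\begin{proof}
We may assume that $k$ is countable. Let $N$, $v$ and $v'$ be as in (P), now for the graph of Section~\ref{s4}. Write $v=Hg_u$ and $v'=Hg_{u'}$ with $u$ and $u'$ non-degenerate. By \eqref{height}, Proposition~\ref{proppeak} applies. By Lemma~\ref{lemmove} the vertices $Hg_{u^i}$ form a path once repetitions are removed. For $i<r$ the configuration $u^i$ is non-degenerate and its vertex has height $<n$, again by \eqref{height}. So (P) holds.

Let $g$ be in the kernel. The argument with a minimal path in Section~\ref{s3} used only (P), \eqref{act} and \eqref{rkd}. It now gives $g\in H$, say $g=S_\si M_\om$. Since $g$ fixes uncountably many $\delta_t$, the map $\si$ is the identity. Since $g$ also fixes a module $F\delta_t$ of rank one, $\om\in\Omega_0$. Hence $g=1$.
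\end{proof}

\section{Linear identities between integral operators}\label{s6}

The passage from products to sums uses the Dedekind--Artin argument for the independence of automorphisms.

\begin{Lemma}\label{lemded}
Let $\cV$ be a left vector space over $\DD$, on which the generators of $G$ \textup(or of $G_0$\textup) act by $\CC$-linear bijections satisfying \eqref{trans}. Let $W_1,\dots,W_r$ be words which represent distinct elements of this group. If $R_j\in\DD$ and $\sum_jR_jW_j$ vanishes on a non-zero $A$-submodule $\cV_0$ of $\cV$, then all $R_j$ are zero.
\end{Lemma}

\begin{proof}
Suppose not, and take a relation with the fewest terms, normalized by $R_1=1$. It has at least two terms because $W_1$ is injective. Write $\phi_j=\phi_{W_j}$. For $L\in A$ the operator
\begin{gather*}
\sum_jR_jW_jL-\phi_1(L)\sum_jR_jW_j=\sum_{j\ge2}\big(R_j\phi_j(L)-\phi_1(L)R_j\big)W_j
\end{gather*}
vanishes on $\cV_0$ and has fewer terms. So $\phi_1(L)=R_2\phi_2(L)R_2^{-1}$ for all $L\in A$, and hence for all $L\in\DD$. This contradicts Theorem~\ref{thmG} (or Theorem~\ref{thmRL}).
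\end{proof}

\subsection{Fractional integrals on an interval}

Let $\cF$ be the space of $C^\infty$ functions on an open interval $(x_0,x_1)$ which vanish near $x_0$. Let $X\subset\CC$ be disjoint from the interval, and fix a branch of $\log(x-t)$ for each $t\in X$. The operators $I^\mu$ and $(x-t)^a$ act bijectively on $\cF$ for all complex $\mu$ and $a$, and they satisfy \eqref{i1} and \eqref{i2}.

Suppose that two words $W$ and $W'$ are equal in $G_0$. Then $W'$ can be changed into $W$ by the index laws, the multiplication of powers, and the insertion or removal of factors $I^m=\pa^{-m}$ and $(x-t)^m$ with $m\in\ZZ$. These factors lie in $\DD$, and \eqref{leib} moves them to the left. So the rules \eqref{i1}--\eqref{leib}, with formal division by differential operators allowed, rewrite $W'$ as $RW$ with $R\in\DD$.

\begin{Theorem}\label{thmint}
Let $W_1,\dots,W_r$ be products of operators $I^\mu$ and $(x-t)^a$, let $L_j\in A$, and suppose that $\sum_jL_jW_j=0$ on $\cF$. Divide the $W_j$ into classes according to their value in $G_0$. Within each class rewrite $W_j$ as $R_jW$ with a common word $W$, as above. Then $\sum L_jR_j=0$ in $\DD$ for each class. So the identity is a consequence of \eqref{i1}--\eqref{leib}.

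In particular, if $\Lambda\cap\ZZ=\{0\}$, then the operators with exponents in $\Lambda$ generate a group isomorphic to $G_0(X,\Lambda)$.
\end{Theorem}

\begin{proof}
Put $\cV=\DD\otimes_A\cF$, and let $\cV_0$ be the image of $\cF$. A function maps to zero only if it is killed by some $0\ne L\in A$. It is then real analytic outside a finite set. Hence $\cV_0\ne0$.

For a generator $T$ we have $1\otimes TLf=\phi_T(L)\otimes Tf$ for $L=x$ and $L=\pa$, and hence for all $L\in A$. So $T$ extends to $\cV$ by $T(R\otimes f)=\phi_T(R)\otimes Tf$. All rules used in the rewriting hold on $\cV$. Now apply Lemma~\ref{lemded}.
\end{proof}

\subsection{Unitary operators on the real line}

Take $(k,\ka)=(\RR,i)$, so that $\Omega_0=0$. Let $F$ be the unitary Fourier transform on $L^2(\RR)$, and let $S_\si$ be as in Section~\ref{s2}. The weights are the functions $e^{iR(x)}\prod_t|x-t|^{ia_t}$, where $t$ and $a_t$ are real and $R$ is a real rational function with only real poles. Now $I^\mu$ is convolution with a multiple of $|x|^{\mu-1}$. It combines the fractional integrals and the generalized Stieltjes transforms considered in \cite{Ko}.

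\begin{Theorem}\label{thmL2}
Modulo scalars, these unitary operators generate a group isomorphic to $G(\RR,i)$. Operators which represent distinct elements of this group are left linearly independent over $A$.
\end{Theorem}

\begin{proof}
The relations of $H$ and \eqref{L1} clearly hold up to scalars, and \eqref{L2} is the Fresnel integral. Apply both sides of \eqref{L3} to $f\in C_c^\infty(\RR\backslash\{0\})$ and evaluate at $x\ne0$. They agree for $0<\operatorname{Re}\mu<1$ by a change of variable, and then for $\operatorname{Re}\mu=0$ by analytic continuation. So $G(\RR,i)$ acts projectively.

Let $\cF$ be the $A$-module of tempered distributions generated by $L^2(\RR)$, and put $\cV=\DD\otimes_A\cF$. Let $T$ be a generator, and suppose that $\sum_jL_jf_j=0$ with $L_j\in A$ and $f_j\in L^2(\RR)$. We claim that $\sum_j\phi_T(L_j)\otimes Tf_j=0$. This is clear for $T=F$. Otherwise choose a polynomial $P\ne0$ with all $P\phi_T(L_j)\in A$. The distribution $\sum_jP\phi_T(L_j)Tf_j$ has finite support, so it is killed by a non-zero polynomial, and the claim follows.

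Thus the generators extend to bijections of $\cV$ satisfying \eqref{trans}. Apply Lemma~\ref{lemded}, with $\cV_0$ the image of $C_c^\infty(\RR)$. This gives the linear independence, and in particular the faithfulness.
\end{proof}

\section{Euler type integral representations}\label{s7}

In this section $(k,\ka)=(\CC,1)$. A word $W$, formally applied to the function $1$, is an iterated integral of Euler--Laplace type. Call $W$ a \emph{representation} of $N\in\cS$ if $WO=N$ and all modules which arise when its letters (elements of $H$ and $F^{\pm1}$) are successively applied to $O$ have positive rank. Every irreducible rigid equation has a representation \cite[Section~2.4]{Ar}.

A word $hTh'$ with $h,h'\in H$ and $T\in\{1,F,I^\mu\}$ will be called \emph{elementary} if it is a representation of $O$ itself. Then $h'O$ and $Th'O$ both have rank one. Formulas \eqref{rkF} and \eqref{rkI} with $n=1$ leave the following possibilities for the integrand, where in the last two rows $y$ is a suitable M\"obius coordinate.
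\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$T$&integrand&integral\\
\hline
$F$&$(y-q)^a\,e^{(b-x)y}$&gamma\\
$F$&$e^{cy^2+(b-x)y}$&Gauss\\
$I^\mu$&$y^a(x-y)^{\mu-1}$&beta\\
$I^\mu$&$e^{by}(x-y)^{\mu-1}$&gamma\\
\hline
\end{tabular}
\end{center}

\begin{Theorem}\label{thmE}
Any two representations of $N$ are connected by a finite sequence of representations of $N$, in which each step is one of the following:
\begin{itemize}\itemsep=0pt
\item[\textup{(a)}] the insertion or removal of a pair $TT^{-1}$, or the use of a relation of $H$ or of one of the laws \eqref{L1}--\eqref{L3};
\item[\textup{(b)}] the insertion or removal of an elementary word at the right end.
\end{itemize}
\end{Theorem}

\begin{proof}
We first determine where the laws hold on $\cS$. The relations of $H$ hold on all of $\cS$. So do \eqref{L1} and \eqref{L2}, because they are identities between automorphisms of $A$. The set
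\begin{gather*}
\cE_0:=\{\delta_0,\delta_\infty\}\cup\{x^aO\mid a\in\CC\}
\end{gather*}
is invariant under $F$, $J$ and all $x^a$. By Lemma~\ref{lemdiv} with $\Sigma=\{0,\infty\}$, the law \eqref{L3} holds outside $\cE_0$. In particular it holds on all modules of rank $\ge2$.

Let $W$ and $W'$ represent $N$. By inserting inverse pairs we change $W'$ into $WU$, where $U=W^{-1}W'$ is a representation of $O$. It suffices to turn $U$ into a product of elementary words by steps (a).

Write $U$ as a product of elements of $H$ and \emph{blocks} $F$ or $I^\mu$ ($\mu\notin\ZZ$). Consider the modules which occur between the blocks. Suppose that their largest rank $n$ is $\ge2$, and let $P$ be the first one of rank $n$. Up to elements of $H$, the two blocks next to $P$ form a subword $g_{u'}g_u^{-1}$. Here $|u|<2n$ and $|u'|\le2n$, with costs computed for $P$. Take the configurations $u^i$ of Proposition~\ref{proppeak}. Insert the words $g_{u^i}^{-1}g_{u^i}$, and rewrite each $g_{u^{i+1}}g_{u^i}^{-1}$, by the computations in Lemmas~\ref{lemwd} and~\ref{lemmove}, as a word with at most one block.

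In these computations \eqref{L3} is only applied to modules in $HP$, which have rank $n$. So the value of the word does not change. Every module which occurs in them arises from $P$ by a word in $H$, $HFH$ or $HI^\mu H$. It has positive rank, since by \eqref{rkd} the inverse of such a word sends a module of rank zero to one of rank $\le1$. So all words in the sequence are representations. As a result $P$ is replaced by modules of rank $<n$.

By induction we reach a word in which all modules between the blocks have rank one. Each of them equals $M_\om O$ for some $\om$. After insertion of $M_\om M_\om^{-1}$ at these places, $U$ is a product of elementary words.
\end{proof}

For example, the two integrands in \cite[Section~7]{Ko} for the solutions of the hypergeometric equation correspond, for generic $a$, $b$, $c$, to the representations
\begin{gather*}
W_1=x^{1-c}I^{c-b}x^{b-1}(x-1)^{-a},\qquad W_2=I^{1-a}x^{a-c}(x-1)^{c-b-1}.
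\end{gather*}
By \eqref{i2}, $x^{1-c}I^{c-b}x^{b-1}=I^{1-b}x^{b-c}I^{c-1}$. Together with \eqref{i1} this gives $W_1=W_2B_2B_1$, where
\begin{gather*}
B_1=(x-1)^{a-c+1}I^{c-1}(x-1)^{-a},\\
B_2=x^{c-a}(x-1)^{b-c+1}I^{a-b}x^{b-c}(x-1)^{c-a-1}
\end{gather*}
are both beta integrals. Theorem~\ref{thmE} says that a derivation of this kind exists for any two representations of any rigid equation, whatever its order and however many integrations they contain.

\begin{Remark}
The restriction to weights with rational logarithmic derivative is needed. Let $\widetilde I^\mu$ be the fractional integral with respect to $\xi=\sqrt x$, on an interval in $(1,\infty)$. The duplication formula for the gamma function gives
\begin{gather*}
\widetilde I^{2\mu}=4^{-\mu}I^\mu x^{1/2-\mu}I^\mu x^{-1/2}.
\end{gather*}
So the law \eqref{i2} in the variable $\xi$, at the point $\xi=1$, is an identity between operators $I^\mu$, powers of $x$ and weights $(\sqrt x-1)^a$. It does not follow from the index laws in $x$. Indeed, these remain true if each $(\sqrt x-1)^a$ is replaced by $x^a$, whereas the identity then fails on powers of $x$. Quadratic and higher transformations therefore lie outside the scope of our theorems.
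\end{Remark}

\end{document}
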